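\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\head}[1]{\par\medskip\noindent\refstepcounter{equation}(\theequation)\ \textit{#1}\ }

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
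\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\RHom}{RHom}

\title{\textbf{Spinor factorisations and the anomaly\\ of Calabi-Yau fourfolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Joyce and Safronov \cite{js} conjecture that a proper spin Lagrangian in the derived critical locus of a function defines a matrix factorisation, glued from local spinor models. When the critical locus is a point, this would categorify the Donaldson-Thomas theory of Calabi-Yau fourfolds. I show that the spinor models are not invariants of the Lagrangian: two global presentations of the same one can have different cohomology. I then set up the corrected gluing problem and find its first obstruction, a two-loop anomaly. In the Morse-Bott case this is the only obstruction up to dimension five. The anomaly is computed for moduli of sheaves on a fourfold $X$. For the moduli of one point, it vanishes exactly when the tadpole condition $\frac12G^2=\chi(X)/24$ holds. As a consequence, the Hilbert scheme of $n$ points on $X$ has no global Darboux chart unless $\chi(X)=6-6n$.
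\end{abstract}

\section{Statements}

Let $E$ be an orthogonal bundle of even rank on a smooth complex variety $U$. Clifford multiplication by a section $s$, acting on spinors, is a matrix factorisation of $\frac12(s,s)$. For the tautological section over a quadratic vector bundle, this is the Thom class of \cite{abs}. Teleman \cite{t} described the matrix factorisation category of any Morse-Bott function by a Maurer-Cartan element on the critical locus, and noted that an explicit Thom class is missing in that generality. Joyce and Safronov \cite[Conjecture~1.2]{js} predict a general source of such objects: a proper Lagrangian in a derived critical locus, with an orientation and a spin structure, should define a matrix factorisation $\mu$. The spinor factorisations are the local models for $\mu$ (see \cite{co}), and the problem is to glue them.

I study the first case, that of Lagrangians in a point. These are the $(-2)$-shifted symplectic derived schemes $M$ of \cite{ptvv}, which include moduli of stable sheaves on Calabi-Yau fourfolds. Here $\mu_M$ should be a $\bZ/2$-graded (\emph{super}) vector space, whose Euler characteristic is the $K$-theoretic invariant of Oh and Thomas \cite{ot}. Our $M$ are separated, of finite presentation and of even virtual dimension; $\dim M$ means the dimension of the classical truncation.

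\head{Charts.}
The pair $(U,E)$ carries a sheaf of Poisson super-algebras $\cP=\bigoplus_{w\ge0}\cP_w$, graded by \emph{weight}. It is generated by $\cP_0=\cO_U$, $\cP_1=E$ and the sheaf $\cP_2$ of infinitesimal automorphisms of $(U,E)$. Locally it is the free commutative $\cO_U$-algebra on $E$ and $TU$, in weights $1$ and $2$. The bracket lowers weight by two, and restricts to the inner product on $E$. Place $\cP_w$ in cohomological degree $-w$.

A \emph{chart} is a triple $(U,E,s)$ with $(s,s)=0$. The differential $\{s,\_\}$ makes $\Spec\cP$ into a $(-2)$-shifted symplectic derived scheme, whose truncation is the zero scheme of $s$. By the Darboux theorem \cite[Theorem~5.18]{bbj}, every $M$ has charts Zariski-locally, and $\dim U$ can be taken to be the embedding dimension at a chosen point.

A \emph{spin module} $S$ is the tensor product of a spinor bundle for $E$ with $K_U^{1/2}$. The factors need only exist locally, provided their sign ambiguities cancel. The super-complex $(S,s)$ is the local model of $\mu_M$. Its cohomology sheaves are known to glue \cite{kr,ku}, and they represent the Oh-Thomas class. Kuhn \cite[\S1.2]{ku} records the conjecture that they come from a $2$-periodic complex on the derived scheme. The natural candidate is not well defined.

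\begin{maintheorem}\label{counter}
There is a projective $(-2)$-shifted symplectic derived scheme with two global charts, both admitting spin modules, with the following property. For one spin module on the first chart, the hypercohomology of $(S,s)$ has dimension $12$. For every spin module on the second, it has dimension $16$ or $0$.
\end{maintheorem}

\noindent
The conjecture in \cite{js} does not list axioms for $\mu$. Theorem~\ref{counter} refutes it under the requirement that $\mu$ agree with its local model whenever that model is global, however orientations and spin structures are matched. The discrepancy turns out to be the secondary effect of an obstruction class, which I now describe.

\head{Twisted charts.}\label{twisted}
Let $(\cA^\bullet,\db)$ be the Thom-Sullivan forms of a finite affine cover of $U$, the algebraic substitute for Dolbeault forms (\S\ref{ts}). A \emph{twisted chart} is a solution of
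\[
\db\Phi+\tfrac12\{\Phi,\Phi\}=0,\qquad \Phi=s+\Phi_2+\Phi_3+\cdots,\qquad \Phi_p\in\cA^p(\cP_{p+1}),
\]
with $s$ a section of $E$. The $\Phi_p$ are coherent homotopies which glue the local charts to a symplectic derived scheme $M$. Its complex of derived functions is $\cA^\bullet(\cP)$, with differential $Q=\db+\{\Phi,\_\}$.

Line bundles on $M$ are treated in the same way. For a line bundle $L_0$ on $U$, let $\tilde\cP_w$ be the sheaf of pairs consisting of $H\in\cP_w$ and a lift of the derivation $\{H,\_\}$ to $\cP\otimes L_0$. This is an extension of $\cP_w$ by $\cP_{w-2}$. A Maurer-Cartan lift $\tilde\Phi=s+\tilde\Phi_2+\cdots$ of $\Phi$ \emph{presents} a line bundle $L$ on $M$. The trivial bundle has a tautological presentation.

\begin{proposition}[Morse-Bott normal form]\label{normal}
If the truncation $Y$ of $M$ is smooth, then every pair $(M,L)$ is presented by a twisted chart with $U=Y$, $s=0$, $E=H^{-1}(\bL_M|_Y)$ and $L_0=L|_Y$.
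\end{proposition}

\head{Spinor complexes.}
Let $\cD$ be the sheaf of differential operators on $S\otimes L_0$. Give Clifford generators weight one and derivatives weight two, and let $\cD_w$ consist of the operators of weight at most $w$ and of the parity of $w$. Then $\cD_w/\cD_{w-2}=\cP_w$ and $\cD_w/\cD_{w-4}=\tilde\cP_w$ (\S\ref{weyl}). A \emph{spinor complex} for $(M,L)$ is an operator on $\cA^\bullet(S\otimes L_0)$,
\[
D=\db+s+D_2+D_3+\cdots,\qquad D_p\in\cA^p(\cD_{p+1}),\qquad D^2=0,
\]
which lifts $\tilde\Phi$. Locally, it is quasi-isomorphic to $(S\otimes L_0,s)$. Thus $D$ glues the local models by homotopies whose symbols are those which glue $M$. An untwisted chart has the spinor complex $\db+s$. In the Morse-Bott case, the next result shows that the definition captures all of these on the intrinsic space $Y$.

\begin{proposition}[Thom isomorphism]\label{thom}
Let $(U,E,s)$ be a chart of $M$, with spin module $S$, whose zero scheme $Y$ is smooth and projective. Then $(S,s)$ is quasi-isomorphic to a spinor complex for $(M,\cO_M)$ on a twisted chart based on $Y$.
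\end{proposition}

\head{The anomaly.}
Let $\pi\in H^2(M;\Lambda^2\bT_M)$ be the inverse of the symplectic form. For a perfect complex $V$ on $M$, contract $\pi$ with the square of the Atiyah class:
\[
\Cas(V):=\pi^{ij}\str_V(\At_i\At_j)\in H^4(M;\cO_M).
\]
The \emph{anomaly} of $(M,L)$ is
\[
a(M,L):=\tfrac12\Cas(L)-\tfrac1{48}\Cas(\bT_M).
\]
This is the contraction of $\pi$ with the quadratic term of $\mathrm{ch}(L)\,\hat A(\bT_M)^{1/2}$. It involves no choice of chart.

\begin{maintheorem}\label{anomaly}
Let $(M,L)$ be presented by a twisted chart with a spin module. The successive obstructions to a spinor complex lie in $H^{2k}(M;\cO_M)$, $k\ge2$, and the first is $a(M,L)$. In particular, the condition $a(M,L)=0$ is necessary for existence. It is sufficient if $\dim M\le5$, and for the tautological presentation of $\cO_M$ it is sufficient if $\dim M\le7$.

If $M$ has a global untwisted chart, with or without a spin module, then $a(M,\cO_M)=0$.
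\end{maintheorem}

\begin{example}
Spinor complexes always exist when $\dim M\le3$, but need not be unique. The second chart in Theorem~\ref{counter} will be $(Y,\cO^2,0)$, with $Y$ an Abelian threefold. On it, $\db+c$ is a spinor complex for every closed $c\in\cA^3(\cO_Y)$. The dimension of its cohomology is $16$ if $c$ is exact, and $12$ otherwise.
\end{example}

\head{Calabi-Yau fourfolds.}
Let $X$ be a connected smooth projective fourfold with a holomorphic volume form, and with $H^i(X;\cO)=0$ for $0<i<4$. Let $M$ be a derived moduli space of stable sheaves of positive rank and fixed determinant, with universal sheaf $\cE$. In higher rank $M$ is a Deligne-Mumford stack, and the definition of the anomaly still applies. Normalise the symplectic form to be the Serre pairing. A perfect complex $F$ on $X$, whose Euler pairing with our sheaves is zero, defines a line bundle $L_F=\det\RHom_X(F,\cE)$ on $M$.

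The Hochschild cohomology $H=HH^*(X)$ is a Frobenius algebra, with trace $\int$ in degree $8$. The family $\cE$ has a Chern character (\S\ref{cardy})
\[
v=\textstyle\sum_jv_j,\qquad v_j\in H^{4-j}(M;\cO_M)\otimes HH^j(X),
\]
and I regard $v_0$ as a class in $H^4(M;\cO_M)$. Write $\chi(X)$ for the topological Euler characteristic.

\begin{maintheorem}\label{fourfold}
$\displaystyle a(M,L_F)=\frac1{24}\int v^3+\Big(\frac{\chi(F,F)}2-\frac{\chi(X)}{24}\Big)v_0$.
\end{maintheorem}

\noindent
Let $X^{[n]}$, $n\ge1$, be the derived moduli scheme of ideal sheaves of $n$ points.

\begin{corollary}\label{hilb}
If $a(X^{[n]},L_F)=0$, then $12\,\chi(F,F)=\chi(X)+6(n-1)$. Hence $X^{[n]}$ has no global chart, unless $\chi(X)=6-6n$. For $n=1$, a spinor complex for $(X^{[1]},L_F)$ exists if and only if
\[
\frac{\chi(F,F)}2=\frac{\chi(X)}{24}.
\]
In particular there is none for the trivial line bundle when $\chi(X)\ne0$. There is always one for a suitable complex power of some $L_F$.
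\end{corollary}

\noindent
For the sextic, $\chi(X)=2610$, so none of its Hilbert schemes of points has a global chart. Those of $\bC^4$ all do, a fact used in \cite{kr}. When $F$ has rank zero and $c_1(F)=0$, we have $\chi(F,F)=\int_XG^2$ with $G=\mathrm{ch}_2(F)$. The displayed equation is then the tadpole condition on the flux $G$ in string compactifications on $X$ \cite{svw,dm}.

\begin{remark}[Scope]
Theorems~\ref{anomaly} and~\ref{fourfold} allow arbitrary singularities. However, I prove that twisted charts exist only when the truncation is smooth, and I do not compute the obstructions with $k\ge3$. The proof of Theorem~\ref{anomaly} uses only the product $S\otimes L_0$ globally, so $L$ may also be a square root of a line bundle. That is the relevant case when $M$ has only a twisted spin structure; see \cite[\S1.2]{ku}.
\end{remark}

\begin{remark}[Earlier work]
The class $\Cas(\bT_M)$ is a shifted version of the theta-graph class of Rozansky and Witten \cite{rw}, in the form given by Kapranov \cite{kap}. On a holomorphic symplectic manifold, that class enters the obstruction to quantisation by a sheaf of algebras \cite{nt,bk,bgnt}. The calculation in \S4 adapts the Fedosov argument \cite{f} used there. The same coefficient occurs in the square of Kostant's cubic Dirac operator \cite{kos}, and the quantisation of $\cP$ by operators on spinors is studied in \cite{gmx}. Lemma~\ref{cardylemma} is a family version of the Cardy condition \cite{cw}. To my knowledge, Theorem~\ref{counter}, the role of the theta class for spinor factorisations, and its value on fourfolds are new.
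\end{remark}

\section{Refreshers}

This section fixes conventions and records one lemma. The Koszul sign rule is understood throughout.

\head{Thom-Sullivan forms.}\label{ts}
Let $\{U_i\}$ be a finite affine cover. Each non-empty set $I$ of indices gives an intersection $U_I$ and a simplex $\Delta^I$, with polynomial forms $\Omega^\bullet(\Delta^I)$. An element of $\cA^p(\cF)$ is a family $\alpha_I\in\Omega^p(\Delta^I)\otimes\cF(U_I)$, compatible with restriction to faces, and $\db$ is the de Rham differential of the simplices. This bounded complex inherits products and brackets from $\cF$, and computes its cohomology when $\cF$ is quasi-coherent. Since forms extend from the boundary of a simplex, $\cA^p$ takes sequences which are exact on every $U_I$ to exact sequences. For formal power series, tensor products are completed.

A twisted chart gives a differential graded algebra $\Omega^\bullet(\Delta^I)\otimes\cP(U_I)$ for each $I$, with a symplectic form relative to $\Omega^\bullet(\Delta^I)\simeq\bC$. Filtering by form degree shows that restriction to a vertex is a quasi-isomorphism. These algebras therefore glue to a derived scheme, as asserted in \S\ref{twisted}, and their relative K\"ahler differentials compute its cotangent complex. The same filtration compares a spinor complex with its local model.

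In intermediate steps I also allow a pro-nilpotent term $\Phi_1\in\cA^1(\cP_2)$. Such a term records pro-unipotent transition functions for $(U,E)$: interpolating the local trivialisations over the simplices converts the transition functions into $\Phi_1$.

\head{Weyl symbols.}\label{weyl}
Choose \'etale coordinates and an orthonormal frame of $E$, with the Clifford relation $ee'+e'e=(e,e')$. First take $L_0$ trivial. Weyl ordering identifies $\cD$ with $\cP$, equipped with the Moyal product
\begin{equation}\label{moyal}
f\star g=\sum_{k\ge0}\frac{\Pi^k(f,g)}{2^k\,k!}.
\end{equation}
Here $\Pi^k$ contracts the $k$th derivatives of $f$ and $g$ with $k$ copies of the constant Poisson tensor. It lowers weight by $2k$, and is super-symmetric or skew according to the parity of $k$. Because of the factor $K_U^{1/2}$, a symbol in $\cP_2$ acts on $S$ by its Lie derivative.

Multiplying the symbols of weight $w$ by $(\sqrt{-1})^w$ is thus an anti-automorphism $*$ of $\cD$. It is determined by its effect on functions, on $E$ and on Lie derivatives, so it is independent of coordinates. It follows that a change of coordinates alters a Weyl symbol only by terms whose weight is lower by a multiple of four. An operator in $\cD_w$ therefore has a well-defined subprincipal symbol $h\in\cP_{w-2}$, besides its principal symbol $H$.

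For general $L_0$, multiplying a local frame by $g$ adds $g^{-1}\{H,g\}$ to $h$. So $\{H,\_\}+h$ is a well-defined operator on $\cP\otimes L_0$. This identifies $\cD_w/\cD_{w-4}$ with $\tilde\cP_w$. The identification preserves brackets, because $\Pi^2$ does not contribute to commutators.

\head{The linear model.}\label{linear}
Let $N$ be a vector bundle and $E_0$ an orthogonal bundle on a smooth variety $Y$. The \emph{linear model} is the completion of $N$ along $Y$, with the orthogonal bundle $N\oplus N^\vee\oplus E_0$ and the tautological section $s^0$. Locally, its algebra is $\cP(Y,E_0)\otimes\cV$, where
\[
\cV=\bC[\![x^i]\!][\,p_i,\xi^i,\eta_i\,],\qquad s^0=\textstyle\sum x^i\eta_i .
\]
The $\eta_i$ and $\xi^i$ are dual frames of $N$ and $N^\vee$, and $p_i=\partial/\partial x^i$. The differential $\delta=\{s^0,\_\}$ sends $\xi^i$ to $x^i$ and $p_i$ to $-\eta_i$. Hence $\cV$ has cohomology $\bC$.

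\begin{lemma}\label{gauge}
Let $\frg=\bigoplus\frg_w$ be a sheaf of Lie super-algebras whose bracket lowers weight by two. Let $\frh$ be a graded subalgebra, $s$ a section of $\frh_1$ with $[s,s]=0$, and $\delta=[s,\_]$. Let $\Phi=s+\Phi_1+\Phi_2+\cdots$ be a Maurer-Cartan element, with $\Phi_p\in\cA^p(\frg_{p+1})$. Assume that $\frg/\frh$ is $\delta$-exact in weights at least $3$ on each $U_I$, and that $\Phi_1$ is $\delta$-exact modulo $\frh$. Then gauge transformations of positive form degree move $\Phi$ into $\cA^\bullet(\frh)$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_j$ takes values in $\frh$ for $j<p$. The $p$-form part of the Maurer-Cartan equation shows that $\delta\Phi_p$ does too. So $\Phi_p\equiv\delta\Psi$ modulo $\frh$, for some $\Psi\in\cA^p(\frg_{p+2})$. Conjugating $\db+\Phi$ by $\exp\Psi$, with the appropriate sign, moves $\Phi_p$ into $\frh$ and fixes the lower terms. The exponential and the induction are both finite, since form degrees are bounded.
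\end{proof}

\section{Morse-Bott sections}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $J$ be an Abelian surface, $\Sigma$ an elliptic curve and $Y=J\times\Sigma$. Choose an affine neighbourhood $B$ of the origin in the dual surface $J^\vee$, with \'etale coordinates $x=(x^1,x^2)$ which vanish together only at the origin. Let $P$ be the Poincar\'e bundle on $J\times B$. Let $V$ be the non-split extension of $\cO_\Sigma$ by $\cO_\Sigma$, with non-zero section $e$. As $V$ and $\bC^2$ are symplectic, their tensor product is orthogonal. The first chart is
\[
U=Y\times B,\qquad E=(V\otimes\bC^2)\oplus P^2\oplus P^{-2},\qquad s=e\otimes x.
\]
The second is $(Y,\cO^2,0)$.

\emph{Cohomology.} All canonical bundles are trivial. A spin module for the second chart is the sum of an even and an odd copy of a $2$-torsion line bundle on $Y$. Its cohomology has dimension $16$ if that bundle is trivial, and vanishes otherwise.

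For the first chart take $S=(V\oplus\cO^2[1])\otimes(P\oplus P^{-1}[1])$. The differential acts on the first factor, which is pulled back from $\Sigma\times B$, and it vanishes at $x=0$. The derived direct image of $P^{\pm1}$ along $J$ is the skyscraper $\cO_0[-2]$ on $B$ \cite[\S13]{mum}. By the projection formula, each of $P^{\pm1}$ contributes a copy of
\[
H^*(\Sigma;V)\oplus H^*(\Sigma;\cO^2).
\]
This has dimension $2+4$, so the total is $12$.

\emph{The two charts define the same symplectic derived scheme.} We may complete $U$ along $Y$. Choose an affine cover of $Y$ which splits $V$ and trivialises $P$, compatibly with the trivialisation at $x=0$. The transition functions are unipotent for $V$, and congruent to $1$ modulo $x$ for $P$. Interpolating them puts the first chart in the form
\[
\Phi=s^0+\Phi_1,\qquad \Phi_1=\beta\,\eta_1\eta_2+\lambda(x)\,\psi\bar\psi,
\]
on the linear model with $N=\cO^2$ and $E_0=\cO\psi\oplus\cO\bar\psi$. Here $\beta$ and $\lambda$ are closed $1$-forms, with values in $\cO_Y$ and $\cO_Y[\![x]\!]$, and $\lambda(0)=0$.

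This $\Phi$ takes values in the Lie subalgebra $\frg=\cO_Y\otimes\cV\otimes\Lambda(\psi,\bar\psi)$, which involves no vector fields along $Y$. The $\delta$-cohomology of $\frg$ is $\cO_Y\otimes\Lambda(\psi,\bar\psi)$, and vanishes in weights at least $3$. The class of $\Phi_1$ in it is $\lambda(0)\psi\bar\psi=0$. Lemma~\ref{gauge}, with $\frh=\bC s^0$, gauges $\Phi$ to $s^0$. The gauge transformations act by Poisson automorphisms on each $\Omega^\bullet(\Delta^I)\otimes\cP(U_I)$, so they give a symplectic equivalence. Finally, $s^0$ defines the product of the second chart with $\Spec(\cV,\delta)$, which is a point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal}]
A minimal Darboux chart has $U$ open in $Y$ and $s=0$. So $(M,L)$ is locally equivalent to the \emph{split pair}, formed by $\Spec\cP(Y,E)$ with zero differential and the pull-back of $L_0$. Choose an affine cover on whose members this holds.

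For $V=U_I$, consider the space of pairs whose truncation, obstruction bundle and restricted line bundle are identified with $V$, $E$ and $L_0$. Let $\mathcal F(V)$ be the component of the split pair. Let $\mathcal G(V)$ be the Kan complex of Maurer-Cartan elements of $\Omega^\bullet(\Delta^\bullet)\otimes\bigoplus_{w\ge3}\tilde\cP_w(V)$, with $\tilde\cP_w$ in degree $2-w$. It is simply connected, and $\pi_{k+1}\mathcal G(V)=\tilde\cP_{k+2}(V)$ for $k\ge1$ \cite{hin,ber}. A simplex of $\mathcal G(V)$ defines a pair, and its faces define equivalent pairs. This gives a map $\mathcal G(V)\to\mathcal F(V)$, natural in $V$. I claim that it is an equivalence.

The algebra $\cP(V)$ is smooth, with zero differential. Its automorphism space therefore has as $\pi_0$ the graded algebra automorphisms, and as $\pi_k$, for $k\ge1$, the derivations of weight $k$. Its de Rham complex is exact in positive weights, by the Euler homotopy. So $\pi_k$ of the space of closed $2$-forms of degree $-2$ consists of the strictly closed $2$-forms of weight $k+2$.

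For $k\ge1$, contraction with the symplectic form $\omega$ identifies derivations of weight $k$ with $1$-forms of weight $k+2$, and their action on $\omega$ with the de Rham differential. This action is onto the closed $2$-forms, and its kernel consists of the Hamiltonian derivations. Thus the symplectic automorphism space has $\pi_k=\cP_{k+2}(V)$ for $k\ge1$. Its $\pi_0$ is the group of graded Poisson automorphisms, and only the identity among these fixes $\cO_V$ and $E$. The automorphisms of the line bundle which are trivial on $V$ form a connected space, with $\pi_k=\cP_k(V)$.

We have found the two layers of $\tilde\cP_{k+2}(V)$. On homotopy groups, our map sends an element of this space to its action on the split pair. This proves the claim.

Now $(M,L)$ is a point of the homotopy limit of the $\mathcal F(U_I)$, and hence of the $\mathcal G(U_I)$. The latter is the space of compatible simplices $\Delta^I\to\mathcal G(U_I)$, and such a family is exactly a presentation $\tilde\Phi$ with $s=0$.
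\end{proof}

\begin{proof}[Proof of Proposition~\ref{thom}]
The derivative of $s$ embeds the normal bundle $N$ of $Y$ isotropically in $E|_Y$. Put $E_0=N^\perp/N$. Formally along a small affine open subset of $Y$, identify $(U,E)$ with the linear model so that $s=s^0+O(x^2)$. If the error has order $k\ge2$, isotropy makes its leading term $\delta$-closed. That term is then $\delta$ of a section of $\cP_2$, of order $k$ in its vector field part and $k-1$ in its $\Lambda^2E$ part. The flow of this section removes it. By iteration, the chart is locally isomorphic to the linear model.

The transition functions act trivially on $Y$, $N$ and $E_0$, so they are pro-unipotent. After interpolation, $(S,s)$ becomes $D=\db+s^0+\Phi_1$, where $\Phi_1$ acts by Lie derivative. The spin module becomes $S_0\otimes\Lambda^\bullet N^\vee$, with $S_0$ a spin module for $(Y,E_0)$.

The augmentation to $S_0$, which sets $x=\xi=0$, is a quasi-isomorphism for the Koszul differential $s^0$. Let $\cD'\subset\cD$ be the operators which preserve its kernel. Locally, write operators in normal order, with $x,\xi$ on the left. Then $\cD'=\cD(Y)+(x,\xi)\cD$, and $\cD/\cD'$ consists of the polynomials in $p,\eta$ over $\cD(Y)$ with no constant term. This quotient is $\delta$-exact, compatibly with weights. So Lemma~\ref{gauge} moves $D$ into $\cD'$.

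Now $D$ descends to an operator $D'$ on $\cA^\bullet(S_0)$. Filtering by form degree shows that the augmentation is still a quasi-isomorphism. The $1$-form term of $D'$ is the action of $\Phi_1$ on the cohomology sheaf $S_0$, which is zero because $\Phi_1$ acts trivially on $Y$, $N$ and $E_0$. So $D'$ is a spinor complex for some pair $(M',L')$, and it remains to identify this pair.

The symbol of $D$ preserves the coisotropic ideal $(x,\xi)$, which therefore defines a derived subscheme $C$. We obtain maps $M\leftarrow C\to M'$. Both are equivalences, since they are so for the leading differential $\delta$, and the two symplectic forms have the same pull-back to $C$.

Finally, normal and Weyl ordering differ, to first order, by half of the contraction of $x$ with $p$ and of $\xi$ with $\eta$. On $C$, applied to the symbol of $D$, this contraction is the supertrace of its Hamiltonian field on the conormal complex of $C$ in $M$. The subprincipal symbol of $D$ presents $\cO_M$, so $L'^2$ pulls back to the determinant of the conormal complex, or to its inverse. That complex is acyclic, so $L'^2$ is trivial. But $L'|_Y$ is trivial and $Y$ is projective, so $L'$ lies in the group $H^1(\ker(\cO_{M'}\to\cO_Y))$, which is a vector space. Hence $L'$ is trivial.
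\end{proof}

\section{Deformation theory proof}

The proof of Theorem~\ref{anomaly} has three parts. Say that a term of $D$ in $\cA^p(\cD_{p+1-2k})$, or a term of $D^2$ in $\cA^p(\cD_{p-2k})$, has \emph{level} at least $k$. The level counts powers of Planck's constant.

\begin{proof}[The obstructions]
Choose any lift $D$ of $\tilde\Phi$. The Maurer-Cartan equation for $\tilde\Phi$ says that $D^2$ has level at least $2$. Suppose that it has level at least $k\ge2$. Its symbol
\[
o_k\in\textstyle\bigoplus_p\cA^p(\cP_{p-2k})
\]
has degree $2k$, and the identity $[D,D^2]=0$ gives $Qo_k=0$. Adding to $D$ a term of level $k$ with symbol $c$ changes $o_k$ by $Qc$. Such a term has form degree at least $3$, and leaves $\tilde\Phi$ unchanged. So we can proceed to the next level exactly when $[o_k]\in H^{2k}(M;\cO_M)$ vanishes. The process ends, because form degrees are bounded.

The cohomology sheaves of $\cO_M$ lie in non-positive degrees, so $H^j(M;\cO_M)=0$ for $j>\dim M$. If $\dim M\le5$, only $[o_2]$ remains.

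For the tautological presentation of $\cO_M$, choose each $D_p$, and all its corrections, in the $(\sqrt{-1})^{p+1}$-eigenspace of $*$. The $p$-form part of $D^2$ then lies in the $(\sqrt{-1})^p$-eigenspace, so $o_k=0$ for odd $k$. The next obstruction after $[o_2]$ lies in $H^8$, which vanishes if $\dim M\le7$.
\end{proof}

\begin{proof}[The Moyal calculation]
We compute $[o_2]$, for an arbitrary lift $D$, by passing to jets. Choose connections over each $U_i$: a torsion-free one on $TU$, an orthogonal one on $E$, and one on $L_0$. Interpolate them linearly over the simplices, and let $\nabla$ be the resulting connection on $\Delta^I\times U_I$, including $\db$. The formal exponential map and parallel transport identify the infinite jets of $\cP$ with
\[
\hat\cP=\widehat{\Sym}\,T^\vee U\otimes\Lambda^\bullet E\otimes\Sym TU .
\]
These are the functions on a bundle of symplectic super-vector spaces. In linear fibre coordinates $z^i$, the Poisson tensor $\pi^{ij}$ is constant. The jets of $S$ become spinor-valued half-forms on the formal tangent spaces. Fibrewise Weyl symbols then identify the jets of $\cD$ with $(\hat\cP,\star)$.

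The flat connection on the jets of $S\otimes L_0$ takes the form $\nabla+R_0+R_1$. The $1$-form $R_0$ takes values in infinitesimal automorphisms of the formal tangent space and its orthogonal bundle. It acts by Lie derivative, so its Weyl symbol has pure weight two. The $1$-form $R_1$ comes from $L_0$, and has weight zero. Likewise, the curvature $\nabla^2$ is the sum of $2$-forms of weights two and zero.

Taylor expansion $j$ is multiplicative, and its values are flat sections. It turns $D$ into
\[
\nabla+\Theta,\qquad \Theta=R_0+R_1+j(D-\db)\in\cA^\bullet(\Omega_U^\bullet\otimes\hat\cP),
\]
with $(\nabla+\Theta)^2=j(D^2)$. Decompose $\Theta=\Theta_0+\Theta_1+\cdots$ by the level of its Weyl symbol, counting total form degree. Thus $\Theta_0=R_0+j(\Phi)$. The differential $\hat Q=\nabla+\{\Theta_0,\_\}$ makes $\cA^\bullet(\Omega_U^\bullet\otimes\hat\cP)$ a complex. By the formal Poincar\'e lemma, $j$ is a quasi-isomorphism to it from $(\cA^\bullet(\cP),Q)$. The same holds with coefficients in $L$, or in tensor powers of $\bL_M$ and $\bT_M$. By \S\ref{weyl}, the differential on the jets of $L$ is $\hat Q+\Theta_1$.

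Since $\Theta$ is odd, only the odd terms of \eqref{moyal} contribute to $\Theta\star\Theta$. The term $\Pi^k(\Theta_a,\Theta_b)$ has level $a+b+k-1$, and $\nabla^2$ has levels $0$ and $1$ only. Taking the level two part of $(\nabla+\Theta)^2=j(D^2)$ gives
\begin{equation}\label{leveltwo}
j(o_2)=\hat Q\,\Theta_2+\tfrac12\{\Theta_1,\Theta_1\}+\tfrac1{48}\Pi^3(\Theta_0,\Theta_0).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Comparison with Atiyah classes]
The Atiyah class of a module is the class of its $1$-jet extension. Taylor expansion carries the K\"ahler differentials of $\cP$ to the fibrewise differentials of $\hat\cP$, and $1$-jet extensions to fibrewise ones. Ignoring the differential, the latter are split by differentiation in the $z^i$. So the Atiyah class is represented by the commutator of that differentiation with the differential. Up to a common sign, we get
\[
\At_i(L)=\partial_i\Theta_1,\qquad \At_i(\bT_M)^m_k=\pi^{jm}\,\partial_i\partial_j\partial_k\Theta_0 .
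\]
The second formula is the second derivative of the Hamiltonian field of $\Theta_0$; the linear operator $\nabla$ does not contribute. Hence $\Cas(L)$ is represented by $\{\Theta_1,\Theta_1\}$. Writing $\Theta_{ijk}=\partial_i\partial_j\partial_k\Theta_0$, the class $\Cas(\bT_M)$ is represented by
\begin{equation}\label{theta}
\pi^{ia}\pi^{jm}\pi^{bk}\,\Theta_{ijk}\Theta_{abm}=-\pi^{ia}\pi^{jm}\pi^{kb}\,\Theta_{ijk}\Theta_{amb}=-\Pi^3(\Theta_0,\Theta_0).
\end{equation}
This uses only the skew-symmetry of $\pi$ and the symmetry of third derivatives, so it holds for super-vector spaces, with supertraces. Now \eqref{leveltwo} reads $[o_2]=a(M,L)$.

Formula \eqref{theta} makes no use of a spin module. For an untwisted chart, every term of $\Theta_0=R_0+j(s)$ has weight at most two, whereas $\Pi^3$ lowers weight by six. So $\Cas(\bT_M)=0$, which proves the last assertion of Theorem~\ref{anomaly}.
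\end{proof}

\section{The anomaly on a fourfold}

We work in the symmetric monoidal category of perfect complexes on $M$, and write its morphisms using elements. All duality shifts are even, so they add no signs.

\head{The Cardy identity.}\label{cardy}
Let $A=\RHom_X(\cE,\cE)$. The Serre trace $t:A\to\cO_M[-4]$ makes it a Frobenius algebra. Let $\sum e_i\otimes e^i$ be the inverse of the pairing $t(ab)$.

The product volume form gives Serre traces $t_{X\times X}$ on $X\times X$. On $H=\mathrm{Ext}^*(\cO_\Delta,\cO_\Delta)$, this trace is our $\int$. There is a central algebra map $\iota:H\otimes\cO_M\to A$. Define its adjoint $\tau:A\to H\otimes\cO_M[4]$, and the Chern character $v$, by
\[
\textstyle\int h\,\tau(a)=t(\iota(h)a),\qquad v=\tau(1).
\]
Then $\tau(ab)=\tau(ba)$ and $\tau(\iota(h)a)=h\,\tau(a)$. These definitions apply to any perfect family on $X$, and commute with base change.

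\begin{lemma}\label{cardylemma}
We have $\iota\tau(f)=\sum e^ife_i$. Consequently, the operator $f\mapsto afb$ on $A$ has supertrace $\int\tau(a)\tau(b)$.
\end{lemma}

\begin{proof}
Let $K=\cE\boxtimes\cE^\vee$. We have $\RHom_{X\times X}(K,\cO_\Delta)=A$. Let $\varepsilon:K\to\cO_\Delta$ correspond to $1$, so that $\iota(h)=h\circ\varepsilon$. The algebra $\RHom_{X\times X}(K,K)=A\otimes A^{op}$ has Serre trace $t\otimes t$, and acts on $A$, through composition, by two-sided multiplication.

Serre duality gives a morphism $\gamma:\cO_\Delta\to K[4]$ such that $t_{X\times X}(f\circ\gamma)=t(f)$ for $f\in A$. Replacing $f$ by $h\circ f$ shows that $\tau(f)=f\circ\gamma$. Hence $\iota\tau(f)=f\circ(\gamma\varepsilon)$. By cyclicity of the trace,
\[
t_{X\times X}\big(\gamma\varepsilon\circ(a\otimes b)\big)=t_{X\times X}\big(\varepsilon\circ(a\otimes b)\circ\gamma\big)=t(ab).
\]
So $\gamma\varepsilon=\sum e_i\otimes e^i$, which proves the first statement. The supertrace in the second is $\sum t(ae_ibe^i)=t(a\,\iota\tau(b))=\int\tau(a)\tau(b)$.
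\end{proof}

Apply the lemma to $\cE\oplus F$, with $F$ a constant family. For $a\in A$ and $b\in\mathrm{Ext}^*(F,F)$, it gives
\begin{equation}\label{mixed}
\str\big(f\mapsto afb\ \text{ on }\RHom_X(F,\cE)\big)=\textstyle\int\tau(a)\,\tau_F(b).
\end{equation}
In particular, $G:=\tau_F(1)\in HH^4(X)$ satisfies $\int G^2=\chi(F,F)$.

\begin{proof}[Proof of Theorem~\ref{fourfold}]
Since the rank is non-zero, $A$ is the orthogonal sum of its trace-free part $A_0$ and the central part $H^*(X;\cO)\otimes\cO_M$. We have $\bT_M=A_0[1]$, and under this identification the Atiyah class of $\cE$ along $M$ is the tautological action of $A_0$ on $\cE$ \cite{stv}. By the Leibniz rule, the Atiyah class of $A$ is the commutator action. That of $L_F$ is the supertrace of the action on $\RHom_X(F,\cE)$. For these complexes, $\Cas$ is thus the supertrace of the Casimir element of $A_0$.

We may use the Casimir element of $A$ instead. Indeed, let $\bar\Omega\in H^4(X;\cO)$ have Serre trace one. The difference of the two Casimir elements is a multiple of $1\otimes\bar\Omega+\bar\Omega\otimes1$. This acts by zero in the adjoint representation. It also acts by zero on $L_F$, since $1$ acts there by the Euler pairing, which we assumed to vanish.

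By \eqref{mixed}, $a\in A$ acts on $L_F$ by $t(\iota(G)a)$. Therefore
\[
\Cas(L_F)=t\big(\iota(G)^2\big)=\textstyle\int G^2v=\chi(F,F)\,v_0,
\]
because $G^2$ already has the top degree in $H$.

Next, $\Cas(\bT_M)=-\Cas(A_0)=-\Cas(A)$. Expanding the commutators and applying Lemma~\ref{cardylemma} gives
\[
\str_A(\ad a\,\ad b)=2\textstyle\int v\,\tau(ab)-2\int\tau(a)\tau(b).
\]
Insert $\sum e_i\otimes e^i$ for $a\otimes b$. As $\sum e_ie^i=\iota(v)$ and $\tau\iota(v)=v^2$, the first term becomes $2\int v^3$. For the second,
\[
\textstyle\sum\int\tau(e_i)\tau(e^i)=\str_A(\iota\tau)=\str_H(\tau\iota).
\]
The operator $\tau\iota$ is multiplication by $v$. Elements of $H$ of positive degree act with zero trace, so we obtain $v_0$ times the Euler characteristic of $H$. By the Hochschild-Kostant-Rosenberg theorem, $H\cong\bigoplus H^q(X;\Omega^{4-p})$, with parity $p+q$, so that Euler characteristic is $\chi(X)$. Hence
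\[
\Cas(A)=2\textstyle\int v^3-2\chi(X)\,v_0 .
\]
Substitute these values in $a(M,L_F)=\frac12\Cas(L_F)+\frac1{48}\Cas(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hilb}]
Let $b:Y\to X$ be the blow-up at $n-1$ distinct points $x_i$, with exceptional divisors $B_i$. The union $Z\subset Y\times X$ of the graph $\Gamma$ of $b$ with the $Y\times\{x_i\}$ fits in a sequence
\[
0\to\textstyle\bigoplus_i\cO_Y(-B_i)\boxtimes\cO_{x_i}\to\cO_Z\to\cO_\Gamma\to0 .
\]
It is therefore flat of degree $n$ over $Y$, and its ideal $I_Z$ defines a map $Y\to X^{[n]}$. We pull back the anomaly along this map.

The cohomology of $\cO_Y$ is spanned by $1$ and $b^*\bar\Omega$. So $v=v_0+v_4$, with $v_4\in HH^4(X)$ the Chern character of the ideal $I$ of $n$ points. Hence
\[
\textstyle\int v^3=3v_0\int v_4^2=3\,\chi(I,I)\,v_0=(6-6n)\,v_0 .
\]
To find $v_0$, apply \eqref{mixed} with the constant family $\cO_X$ and its endomorphism $\bar\Omega$. Since $\tau_{\cO_X}(\bar\Omega)\in HH^8(X)$ has trace one, $v_0$ is the supertrace of $\bar\Omega$ on the direct image of $I_Z$ to $Y$. This supertrace is additive in exact sequences, because multiplication by $\bar\Omega$ is a natural transformation of differential graded functors. It is zero for $\cO_{Y\times X}$, and it is $f^*\bar\Omega$ for a line bundle on the graph of a map $f:Y\to X$. Thus $v_0=-b^*\bar\Omega$, and
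\begin{equation}\label{hilbvalue}
a(X^{[n]},L_F)\big|_Y=\frac{\chi(X)+6(n-1)-12\,\chi(F,F)}{24}\;b^*\bar\Omega .
\end{equation}
This proves the first claim. The second follows by taking $F=0$ and applying the last part of Theorem~\ref{anomaly}.

For $n=1$, the truncation is $X$ itself, so Proposition~\ref{normal} supplies a twisted chart. The spherical twist in $\cO_X$ takes $\cO_x$ to $I_x[1]$, so the obstruction bundle is $\Lambda^2TX$, with the wedge pairing. Since $\mathrm{Spin}(6)=\mathrm{SL}(4)$, the bundle $TX\oplus T^\vee X[1]$ is a spin module. Restriction $H^4(X^{[1]};\cO)\to H^4(X;\cO)$ is an isomorphism, because the higher cohomology sheaves of the derived structure lie in negative degrees. So \eqref{hilbvalue} is the entire anomaly, and Theorem~\ref{anomaly} gives the criterion.

Finally, let $F$ be the structure sheaf of a transverse intersection of two hyperplane sections, of class $h^2$, plus enough even or odd skyscrapers to make its Euler pairing with $I_x$ zero. Then $\chi(F,F)=\int_Xh^4>0$. The determinant of $F$ is trivial, and hence so is $L_F|_X$. Thus $L_F$ is presented by a differential $Q+\ell$, for a cocycle $\ell$. Its power $L_F^c$, presented by $Q+c\ell$ with $c\in\bC$, has $\Cas(L_F^c)=c^2\Cas(L_F)$. The anomaly vanishes when $12\,c^2\int_Xh^4=\chi(X)$.
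\end{proof}

\begin{remark}[A check in dimension two]
For $n$ points on a $K3$ surface, the same calculation gives $\Cas(A)=2(6-6n-24)\,v_0=-12(n+3)\,v_0$ on the test family. This matches the factor $12(n+3)$ in the theta-graph invariants of those Hilbert schemes, which Sawon found by a different method \cite[Proposition~19]{saw}.
\end{remark}

\begin{thebibliography}{PTVV}\small
\bibitem[ABS]{abs} M.~Atiyah, R.~Bott, A.~Shapiro, \emph{Clifford modules}. Topology 3, Suppl.~1 (1964).
\bibitem[Be]{ber} A.~Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}. Homology Homotopy Appl. 17 (2015).
\bibitem[BK]{bk} R.~Bezrukavnikov, D.~Kaledin, \emph{Fedosov quantization in algebraic context}. Mosc. Math. J. 4 (2004).
\bibitem[BBJ]{bbj} C.~Brav, V.~Bussi, D.~Joyce, \emph{A Darboux theorem for derived schemes with shifted symplectic structure}. J. Amer. Math. Soc. 32 (2019).
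\bibitem[BGNT]{bgnt} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Deformation quantization of gerbes}. arXiv:math/0512136.
\bibitem[CW]{cw} A.~C\u ald\u araru, S.~Willerton, \emph{The Mukai pairing, I: a categorical approach}. New York J. Math. 16 (2010).
\bibitem[CO]{co} D.~Choa, J.~Oh, \emph{Lagrangian classes in $K$-theory}. arXiv:2603.20660.
\bibitem[DM]{dm} K.~Dasgupta, S.~Mukhi, \emph{A note on low-dimensional string compactifications}. Phys. Lett. B 398 (1997).
\bibitem[F]{f} B.~Fedosov, \emph{A simple geometrical construction of deformation quantization}. J. Differential Geom. 40 (1994).
\bibitem[GMX]{gmx} M.~Gr\"utzmann, J.-P.~Michel, P.~Xu, \emph{Weyl quantization of degree 2 symplectic graded manifolds}. J. Math. Pures Appl. 154 (2021).
\bibitem[H]{hin} V.~Hinich, \emph{Descent of Deligne groupoids}. Internat. Math. Res. Notices (1997).
\bibitem[JS]{js} D.~Joyce, P.~Safronov, \emph{A Lagrangian Neighbourhood Theorem for shifted symplectic derived schemes}. arXiv:1506.04024.
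\bibitem[Ka]{kap} M.~Kapranov, \emph{Rozansky-Witten invariants via Atiyah classes}. Compositio Math. 115 (1999).
\bibitem[KR]{kr} M.~Kool, J.V.~Rennemo, \emph{Proof of a magnificent conjecture}. arXiv:2507.02852.
\bibitem[Ko]{kos} B.~Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}. Duke Math. J. 100 (1999).
\bibitem[Ku]{ku} N.~Kuhn, \emph{Spin structures on perfect complexes}. arXiv:2410.20623.
\bibitem[M]{mum} D.~Mumford, \emph{Abelian varieties}. Oxford University Press, 1970.
\bibitem[NT]{nt} R.~Nest, B.~Tsygan, \emph{Deformations of symplectic Lie algebroids, deformations of holomorphic symplectic structures, and index theorems}. Asian J. Math. 5 (2001).
\bibitem[OT]{ot} J.~Oh, R.P.~Thomas, \emph{Counting sheaves on Calabi-Yau 4-folds, I}. Duke Math. J. 172 (2023).
\bibitem[PTVV]{ptvv} T.~Pantev, B.~To\"en, M.~Vaqui\'e, G.~Vezzosi, \emph{Shifted symplectic structures}. Publ. Math. IH\'ES 117 (2013).
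\bibitem[RW]{rw} L.~Rozansky, E.~Witten, \emph{Hyper-K\"ahler geometry and invariants of three-manifolds}. Selecta Math. 3 (1997).
\bibitem[S]{saw} J.~Sawon, \emph{Rozansky-Witten invariants of hyperk\"ahler manifolds}. arXiv:math/0404360.
\bibitem[STV]{stv} T.~Sch\"urg, B.~To\"en, G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}. J. reine angew. Math. 702 (2015).
\bibitem[SVW]{svw} S.~Sethi, C.~Vafa, E.~Witten, \emph{Constraints on low-dimensional string compactifications}. Nuclear Phys. B 480 (1996).
\bibitem[T]{t} C.~Teleman, \emph{Matrix factorisation of Morse-Bott functions}. Duke Math. J. 169 (2020).
\end{thebibliography}

\end{document}
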